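\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\rib}{\mathfrak{r}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\mass}[1]{\langle #1 \rangle}

\begin{document}

\title{Power sum positivity for ribbon Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Huh, and Nam conjectured a classification of the ribbon Schur $Q$-functions that are nonnegative in the power sum basis. We prove their conjecture in every odd degree, where the only examples come from a row and from the hook with three rows. In even degree, we prove it for ribbons obtained by repeatedly doubling a ribbon of odd size, and for all ribbons with an even number of turns. The general case of even degree remains open. The proofs rest on a factorization of the generating series for the partial derivatives of a ribbon Schur $Q$-function.
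\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%

Schur $Q$-functions encode the projective characters of the symmetric group and form a basis for the algebra generated by the odd power sums \cite{Mac95}. Those indexed by ribbons span this algebra as well \cite{BvW09}. They are the images of the ribbon Schur functions under the map $\theta$ of \cite{Ste97}. Their power sum coefficients are therefore positive multiples of the values of Solomon's descent characters \cite{Sol68} on permutations of odd order.

Call a symmetric function \emph{$p$-positive} if its power sum coefficients are nonnegative. While deciding which classical symmetric functions are chromatic, Cho and van Willigenburg \cite{CvW18} showed that a skew Schur function is $p$-positive only for a horizontal strip. Cho, Huh, and Nam \cite{CHN19} asked the same question for skew Schur $Q$-functions, where the answer is richer. They proved that a connected $p$-positive shape must be a ribbon, and they constructed $p$-positive ribbons from rows and from hooks with three rows by repeatedly joining a shape to its transpose. Supported by explicit calculations, they conjectured that there are no others.

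In this paper, we prove their conjecture for all ribbons of odd size (Theorem~\ref{thm:odd}), and hence for all iterated doubles of such ribbons (Corollary~\ref{cor:double}). In arbitrary size, we prove it for ribbons with an even number of turns (Theorem~\ref{thm:parallel}). In even size, we also treat the fewest and the most turns that remain possible. We do not prove the conjecture in full, and Section~\ref{sec:even} states exactly which ribbons are left.

A direct attack would exhibit a negative coefficient for each ribbon outside the list, but these coefficients are alternating sums with heavy cancellation. Instead we differentiate. Every partial derivative of a $p$-positive function is $p$-positive, and we show that the derivatives of a ribbon are coefficients in a product of two series, one read from each end. To these derivatives we apply the test by which Cho, Huh, and Nam excluded shapes that are not ribbons: a $p$-positive function whose coefficients sum to zero must vanish. The resulting identities determine the ribbon step by step from both ends.

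%
\section{Ribbon Schur $Q$-functions}
%
\label{sec:ribbons}

Let $\Gamma=\mathbb{Q}[p_1,p_3,p_5,\ldots]$. An element of $\Gamma$ is \newword{$p$-positive} if it has nonnegative coefficients as a polynomial in the $p_k$. In particular, $0$ is $p$-positive. The one-row Schur $Q$-functions $q_m$ are given by
\begin{equation}
  Q(z) \ = \ \sum_{m\geq 0} q_m z^m \ = \ \exp\Big(2\sum_{k \text{ odd}} \frac{p_k z^k}{k}\Big).
  \label{e:Q}
\end{equation}

A \newword{ribbon} is a connected skew diagram with no $2\times 2$ square, and its \newword{size} is its number of cells. We use English notation and number the cells $1,\ldots,n$ from northeast to southwest. We identify a ribbon of size $n$ with the word $w=w_1\cdots w_{n-1}$, where $w_i=\sH$ if cells $i$ and $i+1$ share a row and $w_i=\sV$ if they share a column. For examples, see Fig.~\ref{fig:ribbons}.

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}[scale=0.38]
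      \foreach \x/\y in {1/1,1/0,0/0} {\draw (\x,\y) rectangle ++(1,1);}
      \node at (1,-1) {$\sV\sH$};
      \begin{scope}[xshift=6cm]
        \foreach \x/\y in {2/2,2/1,2/0,1/0,0/0} {\draw (\x,\y) rectangle ++(1,1);}
        \node at (1.5,-1) {$\sV\sV\sH\sH$};
      \end{scope}
      \begin{scope}[xshift=13cm]
        \foreach \x/\y in {5/4,5/3,5/2,4/2,3/2,2/2,2/1,2/0,1/0,0/0} {\draw (\x,\y) rectangle ++(1,1);}
        \node at (3,-1) {$\sV\sV\sH\sH\,\sH\,\sV\sV\sH\sH$};
      \end{scope}
    \end{tikzpicture}
    \caption{\label{fig:ribbons}Ribbons of sizes $3$, $5$, and $10$, with their words.}
  \end{center}
\end{figure}

The \newword{descent set} of $w$ is $\Des(w)=\{i \mid w_i=\sV\}$, and the \newword{sign} of $w$ is $\sgn(w)=(-1)^{|\Des(w)|}$. A \newword{turn} is an index $i$ with $w_i\neq w_{i+1}$, and $\tau(w)$ denotes the number of turns. We use the following expansion from \cite{BvW09} as the definition of our functions.

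\begin{definition}
  For a ribbon $w$ of size $n$, the \newword{ribbon Schur $Q$-function} $\rib_w$ is
  \begin{equation}
    \rib_w \ = \ \sgn(w) \sum_{\{s_1<\cdots<s_j\}\subseteq\Des(w)} (-1)^{j}\, q_{s_1}q_{s_2-s_1}\cdots q_{n-s_j},
    \label{e:ribbon}
  \end{equation}
  where the empty set contributes $q_n$ to the sum.
\end{definition}

For example, the first two ribbons in Fig.~\ref{fig:ribbons} give
\[
  \rib_{\sV\sH}=\tfrac{8}{3}p_1^3-\tfrac{2}{3}p_3, \qquad \rib_{\sV\sV\sH\sH}=\tfrac{8}{5}p_1^5+\tfrac{2}{5}p_5 .
\]

The \newword{rotation} $w^{\circ}$ is the reverse of $w$. The \newword{transpose} $w^t$ is obtained from $w^{\circ}$ by exchanging $\sH$ and $\sV$. These operations generate a group of four \newword{symmetries}, one of which exchanges the letters without reversing the word. The \newword{doubles} of $w$ are the ribbons $w\sH w^t$ and $w\sV w^t$. For example, the third ribbon in Fig.~\ref{fig:ribbons} is a double of the second.

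\begin{proposition}[\cite{BvW09}]
  For ribbons $u$ and $w$, we have
  \[
    \rib_w=\rib_{w^{\circ}}=\rib_{w^t}, \qquad \rib_u\rib_w=\rib_{u\sH w}+\rib_{u\sV w}, \qquad \rib_{w\sH w^t}=\rib_{w\sV w^t}=\tfrac12\,\rib_w^2 .
  \]
  \label{prop:identities}
\end{proposition}

We call a ribbon $w$ $p$-positive when $\rib_w$ is. By Proposition~\ref{prop:identities}, this property is preserved by the symmetries and by doubling.

\begin{definition}
  A ribbon of size $n$ is \newword{basic} if, up to symmetry, it is $\sH^{n-1}$ or $\sV\sV\sH^{n-3}$. A ribbon is \newword{constructible} if it is obtained from a basic ribbon by doubling zero or more times.
\end{definition}

The two basic shapes are denoted $\triangle_{n,1}$ and $\triangle_{n,3}$ in \cite{CHN19}. A symmetry takes a double of $w$ to a double of a symmetric image of $w$, so the set of constructible ribbons is closed under the symmetries.

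\begin{theorem}[\cite{CHN19}]
  Every constructible ribbon is $p$-positive.
  \label{thm:CHN}
\end{theorem}

\begin{conjecture}[\cite{CHN19}(Conjecture~4.9)]
  Every $p$-positive ribbon is constructible.
  \label{conj:CHN}
\end{conjecture}

%
\section{Derivatives}
%
\label{sec:derivatives}

For odd $k$, define the derivation
\[
  D_k \ = \ \frac{k}{2}\,\frac{\partial}{\partial p_k}.
\]
Each $D_k$ preserves $p$-positivity. By Eq.~\eqref{e:Q}, we have $D_kq_m=q_{m-k}$, where $q_j=0$ for $j<0$.

For a ribbon $w$, let $w(a)=w_1\cdots w_{a-1}$ be the ribbon formed by its first $a$ cells. We sort these initial segments according to the letter that follows them.

\begin{definition}
  Let $w$ be a ribbon of size $n$, and let $d_a$ be the number of letters $\sV$ among $w_1,\ldots,w_a$. The \newword{horizontal series} and \newword{vertical series} of $w$ are
  \[
    A_w(z) = 1+\sum_{a \,:\, w_a=\sH} (-1)^{d_a}\,\rib_{w(a)}\,z^a, \qquad
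    B_w(z) = 1+\sum_{a \,:\, w_a=\sV} (-1)^{d_a}\,\rib_{w(a)}\,z^a .
  \]
  \label{def:series}
\end{definition}

Exchanging $\sH$ and $\sV$ replaces $d_a$ by $a-d_a$ and fixes each $\rib_{w(a)}$. Therefore
\begin{equation}
  A_{w^t}(-z)=B_{w^{\circ}}(z), \qquad B_{w^t}(-z)=A_{w^{\circ}}(z).
  \label{e:swap}
\end{equation}

The next lemma is a factored form of the Murnaghan--Nakayama rule for ribbons.

\begin{lemma}
  For a ribbon $w$ of size $n$ and odd $k\leq n$, we have
  \begin{equation}
    \sgn(w)\,D_k\rib_w \ = \ [z^{n-k}]\,A_w(z)A_{w^t}(-z) \ = \ [z^{n-k}]\,B_w(z)B_{w^t}(-z).
    \label{e:factor}
  \end{equation}
  \label{lem:factor}
\end{lemma}

\begin{proof}
  Applying Eq.~\eqref{e:ribbon} to each $w(a)$ gives
  \[
    B_w(z) = \sum_{\{s_1<\cdots<s_j\}\subseteq\Des(w)} (-1)^j\, q_{s_1}q_{s_2-s_1}\cdots q_{s_j-s_{j-1}}\,z^{s_j},
  \]
  where the empty set contributes $1$. For $1\leq a<n$, consider the coefficient of $z^a$ in $Q(z)B_w(z)$. The subsets of $[1,a-1]$ contribute $\sgn(w(a))\rib_{w(a)}$. If $w_a=\sV$, then the subsets with largest element $a$ cancel this contribution, and if $w_a=\sH$, then there are no such subsets. Thus
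  \begin{equation}
    Q(z)B_w(z)\equiv A_w(z) \pmod{z^n}.
    \label{e:QB}
  \end{equation}

  Now apply $D_k$ to Eq.~\eqref{e:ribbon} using the product rule. Suppose the factors to the left of the differentiated one have total degree $a$ and those to its right have total degree $b$. The differentiated factor becomes $q_{n-a-b-k}$, which vanishes unless $a+b\leq n-k$. When it does not vanish, the descents on its left and on its right are chosen independently. Summing over these choices gives
  \[
    \sgn(w)\,D_k\rib_w=[z^{n-k}]\,B_w(z)\,Q(z)\,B_{w^{\circ}}(z).
  \]
  By Eq.~\eqref{e:QB}, we may absorb $Q(z)$ into either of the other factors. The result follows from Eq.~\eqref{e:swap}.
\end{proof}

For example, $w=\sV\sV\sH\sH$ is its own transpose and has $B_w(z)=1-q_1z+q_2z^2$. Since $q_1^2=2q_2$, we have $B_w(z)B_w(-z)=1+q_2^2z^4$. Hence $D_5\rib_w=1$, $D_3\rib_w=0$, and $D_1\rib_w=4p_1^4$, in agreement with the expansion in Section~\ref{sec:ribbons}.

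\begin{definition}
  The \newword{mass} $\mass{f}$ of $f\in\Gamma$ is the value of $f$ at $p_1=p_3=\cdots=1$.
\end{definition}

Mass is a ring homomorphism, and $\mass{q_m}=2$ for $m\geq 1$ because $Q(z)$ specializes to $(1+z)/(1-z)$. A nonzero $p$-positive function has positive mass.

\begin{lemma}
  For every ribbon $w$, we have $\mass{\rib_w}=2$. If $w$ has size at least $2$, then $\mass{D_1\rib_w}=2\tau(w)+2$.
  \label{lem:mass}
\end{lemma}

\begin{proof}
  Write $E=\Des(w)$. By Eq.~\eqref{e:ribbon} and the binomial theorem,
  \[
    \mass{\rib_w}=\sum_{S\subseteq E}(-1)^{|E\setminus S|}2^{|S|+1}=2.
  \]
  The mass of $D_1q_m$ is $2$ for $m\geq 2$ and is $1$ for $m=1$. Let $c(S)$ be the number of factors $q_1$ in the term of Eq.~\eqref{e:ribbon} indexed by $S$. Then
  \[
    \mass{D_1\rib_w}=\sum_{S\subseteq E}(-1)^{|E\setminus S|}\,2^{|S|}\,\big(2|S|+2\big)\ -\ \sum_{S\subseteq E}(-1)^{|E\setminus S|}\,2^{|S|}\,c(S).
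  \]
  The first sum equals $4|E|+2$. A cell gives a factor $q_1$ exactly when all steps incident to it lie in $S$. So each occurrence of $\sV\sV$ in $w$ contributes $4$ to the second sum, and each of the two end cells contributes $2$ if its step is $\sV$. Let $\rho$ be the number of maximal runs of $\sV$ in $w$, and let $\eta$ be the number of end cells whose step is $\sV$. We obtain $\mass{D_1\rib_w}=4\rho+2-2\eta$, and $\tau(w)=2\rho-\eta$.
\end{proof}

Every nonconstant coefficient of $A_w$ or $B_w$ therefore has mass $0$ or $\pm2$, while a product of two ribbon functions has mass $4$. This leaves little room to compensate for a negative term in Eq.~\eqref{e:factor}.

\begin{lemma}
  Let $x,y$ be ribbons of size $m\geq2$, and let $\epsilon,\epsilon'\in\{0,1,-1\}$.
  \begin{enumerate}
  \item If $\epsilon\,\rib_x-q_m$ is $p$-positive, then $\epsilon=1$ and $\tau(x)=0$.
  \item Suppose $m=a+b$ with $a\geq1$ and $b\geq 2$. If $\epsilon\,\rib_x+\epsilon'\,\rib_y-q_aq_b$ is $p$-positive, then $\epsilon=\epsilon'=1$. Moreover, $\tau(x)+\tau(y)$ equals $1$ if $a=1$ and equals $2$ if $a\geq2$.
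  \end{enumerate}
  \label{lem:rigid}
\end{lemma}

\begin{proof}
  In each case the mass is at most $0$, with equality only for the stated signs. Thus these signs occur and the function is zero. Apply $D_1$ and take masses. The claims follow from Lemma~\ref{lem:mass}, since $\mass{D_1q_m}=2$, and $\mass{D_1(q_aq_b)}$ is $6$ for $a=1$ and is $8$ for $a\geq2$.
\end{proof}

%
\section{Parallel ends}
%
\label{sec:parallel}

A ribbon of size at least $2$ has an even number of turns exactly when its first and last steps are parallel. We settle this case in every size.

\begin{theorem}
  A $p$-positive ribbon with an even number of turns is a row or a column.
  \label{thm:parallel}
\end{theorem}

\begin{proof}
  Suppose $w$ is $p$-positive of size $n$, with $\tau(w)$ even and positive. Applying a symmetry, we may assume $w$ begins with $\sH^{a-1}\sV$ and ends with $\sV\sH^{b-1}$, where $2\leq a\leq b$. The first $\sV$ is in position $a$ and the last is in position $n-b$, so $b\leq n-2$. We have $A_w(z)=1+q_1z+\cdots$, and Eq.~\eqref{e:swap} gives
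  \[
    A_{w^t}(-z)=1-q_bz^b+\epsilon'\,\rib_{\sH^{b-1}\sV}\,z^{b+1}+\cdots
  \]
  for some $\epsilon'\in\{0,1\}$. By Lemma~\ref{lem:factor}, we have $D_n\rib_w=\sgn(w)$ if $n$ is odd and $D_{n-1}\rib_w=\sgn(w)q_1$ if $n$ is even. In both cases $\sgn(w)=1$. Let $\alpha_i$ be the coefficient of $z^i$ in $A_w(z)$.

  \textbf{Case A:} Suppose $n-b$ is odd. Then $D_{n-b}\rib_w=\alpha_b-q_b$ is $p$-positive. By Lemma~\ref{lem:rigid}(1), we have $w_b=\sH$, and $w(b)$ has no turn. Thus $w$ begins with $\sH^b$, contradicting $a\leq b$.

  \textbf{Case B:} Suppose $n-b$ is even. Then
  \[
    D_{n-b-1}\rib_w=\alpha_{b+1}+\epsilon'\,\rib_{\sH^{b-1}\sV}-q_1q_b
  \]
  is $p$-positive. By Lemma~\ref{lem:rigid}(2), the ribbons $w(b+1)$ and $\sH^{b-1}\sV$ have one turn between them. However, each has a turn, since $2\leq a\leq b$.
\end{proof}

%
\section{Ribbons of odd size}
%
\label{sec:odd}

For the next three lemmas, let $w$ be a $p$-positive ribbon of odd size $n$ that is neither a row nor a column. By Theorem~\ref{thm:parallel}, its first and last letters differ. Applying a symmetry, we may assume $w$ begins with $\sV$ and ends with $\sH$, and then the same is true of $w^t$. Let $a$ and $b$ be the positions of the first $\sH$ in $w$ and in $w^t$, respectively. Transposing if necessary, we may assume $2\leq a\leq b\leq n-1$.

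Write $A_w(z)=\sum\alpha_iz^i$ and $A_{w^t}(z)=\sum\beta_iz^i$. Their first nonconstant terms have coefficients
\[
  \alpha_a=(-1)^{a-1}q_a, \qquad \beta_b=(-1)^{b-1}q_b .
\]
Since $D_n\rib_w=\sgn(w)$, we have $\sgn(w)=1$. By Lemma~\ref{lem:factor}, the function
\begin{equation}
  F_m \ = \ \sum_{j=0}^m(-1)^j\alpha_{m-j}\beta_j \ = \ [z^m]\,B_w(z)B_{w^t}(-z)
  \label{e:F}
\end{equation}
equals $D_{n-m}\rib_w$, and so is $p$-positive, for every even $m\leq n-1$.

Let $e$ be the least \emph{even} position in which $w$ or $w^t$ has an $\sH$. It exists because $w_{n-1}=\sH$.

\begin{lemma}
  Both $a$ and $b$ are odd, and $a<e\leq a+b-2$.
  \label{lem:first}
\end{lemma}

\begin{proof}
  If $a$ is even, then $F_a=\alpha_a+\beta_a$ is $-q_a$ or $-2q_a$, which is not $p$-positive. So $a$ is odd. If $b$ is even, then $a<b$ and $F_b=\alpha_b-q_b$. This contradicts Lemma~\ref{lem:rigid}(1), since $w(b)$ has a turn. So $b$ is odd. Neither word has an $\sH$ before position $a$, and therefore $e>a$.

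  Suppose $e\geq a+b$, so that in particular $a+b\leq n-1$. Then $\alpha_i=\beta_i=0$ for all even $i$ with $0<i<a+b$, and so
  \[
    F_{a+b}=\alpha_{a+b}+\beta_{a+b}-q_aq_b .
  \]
  Each of $w(a+b)$ and $w^t(a+b)$ has a turn, so by Lemma~\ref{lem:rigid}(2) each has exactly one. Thus $w(a+b)=\sV^{a-1}\sH^{b}$. But then $w$ has an $\sH$ in the even position $a+1<a+b$, a contradiction. Since $e$ and $a+b$ are even, we conclude $e\leq a+b-2$.
\end{proof}

The next step is the one that singles out the hook with three rows.

\begin{lemma}
  We have $e=4$.
  \label{lem:four}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:first} and the minimality of $e$, all terms of Eq.~\eqref{e:F} with $m=e$ and $0<j<e$ vanish. Thus $F_e=\alpha_e+\beta_e$. Each nonzero summand has the form $\sgn(x)\rib_x$, where $x$ is $w(e)$ or $w^t(e)$, and $x$ has the letter $\sV$ in every even position.

  We record two computations for such a ribbon $x$. First, if $i,j$ are odd with $i+j=e$, then Eq.~\eqref{e:ribbon} gives
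  \begin{equation}
    D_iD_j\big(\sgn(x)\rib_x\big)=\chi(x_i=\sH)+\chi(x_j=\sH)-1,
    \label{e:two}
  \end{equation}
  where $\chi$ is $1$ on true statements and $0$ on false ones. Indeed, only the subsets $\varnothing$, $\{i\}$, and $\{j\}$ can contribute.

  Second, suppose $x$ ends with $\sH$ and its first $\sH$ is in position $c\leq e-3$. Then $c$ is odd, and $x$ begins with $\sV^{c-1}\sH\sV$ and ends with $\sV\sH$. Hence
  \[
    A_x(z)=1+q_cz^c-\epsilon\,\rib_{x(c+2)}z^{c+2}+\cdots, \qquad B_{x^{\circ}}(z)=1-q_2z^2+\cdots,
  \]
  for some $\epsilon\in\{0,1\}$. The coefficient of $z^{c+2}$ in $B_{x^{\circ}}(z)$ has mass at most $2$, and it is zero if $x_{e-c-2}=\sH$. By Lemma~\ref{lem:factor} and Eq.~\eqref{e:swap}, we have
  \begin{equation}
    \big\langle D_{e-c-2}\big(\sgn(x)\rib_x\big)\big\rangle \ \leq \ -4+2\,\chi(x_{e-c-2}=\sV) \ < \ 0.
    \label{e:neg}
  \end{equation}

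  \textbf{Case A:} Suppose exactly one of $\alpha_e,\beta_e$ is nonzero, so that $F_e=\sgn(x)\rib_x$. Since $x_1=\sV$, Eq.~\eqref{e:two} with $i=1$ shows that $x$ ends with $\sH$. By Eq.~\eqref{e:neg}, it has no earlier $\sH$, so $x=\sV^{e-2}\sH$. If $e\geq6$, then Eq.~\eqref{e:two} with $i=3$ gives $-1$, a contradiction. Since $e>a\geq3$, we have $e=4$.

  \textbf{Case B:} Suppose both are nonzero, and set $x=w(e)$ and $y=w^t(e)$. By Eq.~\eqref{e:two}, whenever $i,j$ are odd with $i+j=e$, at least two of $x_i,x_j,y_i,y_j$ equal $\sH$.

  Taking $i<a$ shows that $x_j=y_j=\sH$ for all odd $j$ with $e-a+2\leq j<e$. Thus $b\leq e-a+2$, and Lemma~\ref{lem:first} forces $e=a+b-2$. If $i$ is odd and lies in $[a,b-2]$, then so does $j=e-i$. In this case $y_i=y_j=\sV$, and so $x_i=\sH$. Therefore $x$ has $\sH$ exactly in the odd positions from $a$ on, and $y$ has $\sH$ exactly in the odd positions from $b$ on. Counting letters and turns gives
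  \[
    \sgn(x)=(-1)^{(b+1)/2}, \quad \tau(x)=b-2, \qquad \sgn(y)=(-1)^{(a+1)/2}, \quad \tau(y)=a-2.
  \]
  The two signs cannot both be negative, as $\mass{F_e}\geq0$. If they are opposite, then $\mass{F_e}=0$, so $\rib_x=\rib_y$. Lemma~\ref{lem:mass} then gives $a=b$, which makes the signs equal. Hence both signs are positive, and $a\equiv b\equiv 3\pmod 4$.

  Suppose $b>3$. Then $a\leq e-3$, so Eq.~\eqref{e:neg} applies to $x$ with $c=a$. If $b=a$, then $x=y$, and $D_{e-a-2}F_e$ has negative mass. Otherwise $b\geq a+4$. In that case $x_{e-a-2}=x_{b-4}=\sH$, so $D_{e-a-2}\rib_x$ has mass at most $-4$. Also $A_y(z)\equiv1\pmod{z^{a+3}}$, so by Lemma~\ref{lem:factor} the function $D_{e-a-2}\rib_y$ is a single coefficient of $B_{y^{\circ}}(z)$ and has mass at most $2$. Again $D_{e-a-2}F_e$ has negative mass. Both cases are impossible, so $a=b=3$ and $e=4$.
\end{proof}

By Lemmas~\ref{lem:first} and~\ref{lem:four}, we have $a=3$. If $w^t_4=\sH$, then $b=3$ as well, and we are free to exchange $w$ and $w^t$. So we may assume $w$ begins with $\sV\sV\sH\sH$. To finish, we pass from the horizontal series to the vertical series.

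\begin{lemma}
  If $w$ begins with $\sV\sV\sH\sH$, then $w=\sV\sV\sH^{n-3}$.
  \label{lem:last}
\end{lemma}

\begin{proof}
  The word $w$ ends with $\sV\sH^{b-1}$, so we must show $b=n-2$. Since $b$ is odd, the alternative is $b\leq n-4$, which we now assume. As $\alpha_1=\alpha_2=0$, we have
  \[
    F_{b+3}=\alpha_{b+3}+\beta_{b+3}-q_3q_b .
  \]
  By Lemma~\ref{lem:rigid}(2), both $w$ and $w^t$ have $\sH$ in position $b+3$, and each of $w(b+3)$ and $w^t(b+3)$ has exactly one turn. Thus $w$ begins with $\sV^2\sH^{b+1}$ and $w^t$ begins with $\sV^{b-1}\sH^4$.

  Since $w_{n-b}=\sV$ and $n-b\geq4$, we must have $n-b>b+3$. Let $d$ be the least position greater than $b+3$ in which $w$ or $w^t$ has a $\sV$. Then $d\leq n-b\leq n-3$, and
  \begin{align*}
    B_w(z) & = 1-q_1z+q_2z^2+\gamma_dz^d+\gamma_{d+1}z^{d+1}+\cdots, \\
    B_{w^t}(z) & = 1-q_1z+\cdots+q_{b-1}z^{b-1}+\delta_dz^d+\delta_{d+1}z^{d+1}+\cdots
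  \end{align*}
  for some $\gamma_i,\delta_i\in\Gamma$. The product of the parts of degree less than $d$ has degree $b+1<d$.

  The word $w$ has an even number of letters $\sV$ before position $d$. If $w_d=\sV$, then $\mass{\gamma_d}=-2$ and $\mass{q_1\gamma_d+\gamma_{d+1}}\leq-2$. If $w_d=\sH$, then $\gamma_d=0$ and $\mass{\gamma_{d+1}}\leq0$. The same statements hold for $w^t$ and $\delta$, and at least one of the two words has $\sV$ in position $d$. By Eq.~\eqref{e:F}, we have
  \begin{align*}
    F_d & = \gamma_d+\delta_d && \text{if $d$ is even,} \\
    F_{d+1} & = (q_1\gamma_d+\gamma_{d+1})+(q_1\delta_d+\delta_{d+1}) && \text{if $d$ is odd.}
  \end{align*}
  In each case a $p$-positive function has negative mass, a contradiction.
\end{proof}

For example, take $w=\sV^2\sH^4\sV^4\sH^2$, of size $13$. The functions $F_0,F_2,F_4,F_6$ are $1,0,q_2^2,0$, all of which are $p$-positive. Here $d=7$, and the obstruction is $D_5\rib_w=F_8=-2\,\rib_{\sV^2\sH^5}$.

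We can now prove Conjecture~\ref{conj:CHN} in odd degree.

\begin{theorem}
  A ribbon of odd size is $p$-positive if and only if it is basic.
  \label{thm:odd}
\end{theorem}

\begin{proof}
  Basic ribbons are $p$-positive by Theorem~\ref{thm:CHN}. Conversely, by Theorem~\ref{thm:parallel} and Lemmas~\ref{lem:first}, \ref{lem:four}, and~\ref{lem:last}, a $p$-positive ribbon of odd size $n$ is a row, a column, or a symmetric image of $\sV\sV\sH^{n-3}$.
\end{proof}

A polynomial with a negative coefficient may have a square with none, so doubling could conceivably create new examples. Starting from odd size, it does not.

\begin{corollary}
  Let $w$ be obtained from a ribbon $x$ of odd size by doubling any number of times. Then $w$ is $p$-positive if and only if $x$ is basic.
  \label{cor:double}
\end{corollary}

\begin{proof}
  One direction is Theorem~\ref{thm:CHN}. Suppose $w$ is $p$-positive. By Proposition~\ref{prop:identities}, the power $\rib_x^N$ is $p$-positive for some $N\geq1$. If $x$ has size $m$, then $\rib_x=c\,p_m+f$, where $c=2\,\sgn(x)/m$ and $f$ does not involve $p_m$. The coefficients of $p_m^N$ and $p_m^{N-1}$ in $\rib_x^N$ are $c^N$ and $Nc^{N-1}f$. Both are $p$-positive, so $c^{N-1}\rib_x$ is $p$-positive. Since $\mass{\rib_x}=2$, we have $c^{N-1}>0$. Thus $x$ is $p$-positive, and Theorem~\ref{thm:odd} applies.
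\end{proof}

%
\section{Ribbons of even size}
%
\label{sec:even}

By Theorem~\ref{thm:parallel}, it remains to consider ribbons of even size with an odd number of turns. We treat the two extremes. Ribbons with one turn are the hooks $\triangle_{n,k}$ already studied in \cite{CHN19}, and Theorem~\ref{thm:odd} handles them uniformly.

\begin{proposition}
  A $p$-positive ribbon of even size with one turn is constructible.
  \label{prop:hook}
\end{proposition}

\begin{proof}
  Up to symmetry, the ribbon is $w=\sV^{a-1}\sH^{b-1}$ with $a\geq3$ odd and $b\geq 2$ even. It has size $n=a+b-1$ and sign $1$, and $w^t=\sV^{b-1}\sH^{a-1}$. If $a=3$, then $w$ is basic, and if $|a-b|=1$, then $w$ is a double of a column. We assume $a\geq5$ and $|a-b|\geq3$, and use Lemma~\ref{lem:factor} to find a derivative that is not $p$-positive.

  If $b\leq a-3$, then $D_{n-b-1}\rib_w=\rib_{\sV^{b-1}\sH}$. If $b\geq a+5$, then $D_{n-a-4}\rib_w=\rib_{\sV^{a-1}\sH^4}$. Both of these ribbons have odd size and are not basic, so neither is $p$-positive by Theorem~\ref{thm:odd}.

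  Finally, if $b=a+3$, then Proposition~\ref{prop:identities} gives
  \[
    D_{n-a-4}\rib_w=\rib_{\sV^{a-1}\sH^4}+\rib_{\sV^{a+2}\sH}=q_4q_a-q_3q_{a+1}+q_2q_{a+2}.
  \]
  Both $q_2$ and $q_4$ are divisible by $p_1$, so the coefficient of $p_3^2p_{a-2}$ is negative.
\end{proof}

For the other extreme, we first show that constructibility depends only on the function $\rib_w$.

\begin{lemma}
  Let $w$ be a ribbon of size $n$, and let $0<a<n$. In two variables, the coefficient of $x_1^ax_2^{n-a}$ in $\rib_w$ is congruent modulo $8$ to $4$ if $w_a=w_{n-a}$, and to $0$ otherwise. Consequently, if $\rib_w=\rib_u$ and $u$ is constructible, then so is $w$.
  \label{lem:mod8}
\end{lemma}

\begin{proof}
  For $m\geq1$, we have $q_m(x_1,x_2)=2x_1^m+2x_2^m+4\sum_{0<i<m}x_1^ix_2^{m-i}$. Modulo $8$, only the terms of Eq.~\eqref{e:ribbon} with $j\leq1$ survive. They contribute $4+4\chi(w_a=\sV)+4\chi(w_{n-a}=\sV)$, proving the first claim.

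  We prove the second by induction on $n$. If $u$ is basic, then $w$ is $p$-positive and has at most one turn by Lemma~\ref{lem:mass}. So $w$ is a row or a column, or it is constructible by Theorem~\ref{thm:odd} or Proposition~\ref{prop:hook}. Otherwise $u$ is a double of a constructible ribbon $u'$. A ribbon of even size $n$ is a double exactly when its letters in positions $a$ and $n-a$ differ for all $a\neq n/2$. By the first claim, $w$ is a double of some $w'$. Then $\rib_{w'}^2=\rib_{u'}^2$, and comparing masses gives $\rib_{w'}=\rib_{u'}$. By induction, $w'$ is constructible.
\end{proof}

\begin{theorem}
  Let $w$ be a $p$-positive ribbon of even size $n$. Then at least $\tau(w)$ of the variables $p_3,p_5,\ldots,p_{n-1}$ do not occur in $\rib_w$. In particular, $\tau(w)\leq n/2-1$. If equality holds, then $n$ is a power of $2$ and $w$ is constructible.
  \label{thm:turns}
\end{theorem}

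\begin{proof}
  Since $\rib_w$ is homogeneous of degree $n$, we have $2\sum_kp_kD_k\rib_w=n\,\rib_w$. Taking masses and using Lemma~\ref{lem:mass} gives
  \[
    \sum_{k=3,5,\ldots,n-1}\mass{D_k\rib_w}=n-2-2\tau(w).
  \]
  Each $D_k\rib_w$ is $p$-positive and is an integer combination of products of the $q_m$ of positive total degree. Its mass is therefore even, and is at least $2$ unless $D_k\rib_w=0$. So at most $n/2-1-\tau(w)$ of these $n/2-1$ derivatives are nonzero.

  If $\tau(w)=n/2-1$, then $\rib_w=2p_1^n$. By Lemma~\ref{lem:mod8}, the number $\binom{n}{a}$ is even for all $0<a<n$, so $n$ is a power of $2$. Repeatedly doubling a single cell gives a constructible ribbon $u$ with $\rib_u=2p_1^n$. Therefore $w$ is constructible by Lemma~\ref{lem:mod8}.
\end{proof}

Combining our results, any counterexample $w$ to Conjecture~\ref{conj:CHN} has even size $n$, has an odd number of turns with $3\leq\tau(w)\leq n/2-2$, and is not an iterated double of a ribbon of odd size. We have not been able to rule out such ribbons.

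The obstacle can be seen in Eq.~\eqref{e:factor}. In odd size, positivity constrains the even part of $A_w(z)A_{w^t}(-z)$, which restricts the first few letters of $w$ and $w^t$. In even size, it constrains the odd part, which vanishes for as long as $w$ and $w^t$ agree. The common prefix is thus invisible to the first tests, and once the two words separate, many products of mass $\pm4$ can enter a single coefficient. Completing the classification by this method would require an analog of Lemma~\ref{lem:rigid} for such sums.

\end{document}
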